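\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A regular projection onto a Hilbertian subspace]{A regular projection onto a Hilbertian subspace of a noncommutative $L^1$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a normal projection on a free group factor which is a difference of two completely positive maps, and whose range is isomorphic to an infinite dimensional Hilbert space. The projection is bounded from $L^1$ to $L^\infty$, and its range contains a free semicircular sequence. Hence the free Khintchine inequality holds, for all $1\leq p\leq\infty$, on a subspace which is complemented by a regular map. The range contains neither the row space $R$ nor the column space $C$, and it is not completely isomorphic to a subspace of a quotient of $R\oplus C$. This shows that Robertson's description of injective Hilbertian operator spaces has no isomorphic version for decomposable projections on von Neumann algebras. We also prove that neither commuting variables nor the generators of the CAR algebra admit such a projection. The corresponding problem for $\B(H)$ is left open.
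\end{abstract}

\maketitle

\section{Introduction}

By Khintchine's inequality, the Rademacher functions span a Hilbert space in $L^p$ for $p<\infty$, and the orthogonal projection onto their span is bounded for $1<p<\infty$. This projection is not \emph{regular}, that is, it is not a linear combination of positive operators, and it is unbounded for $p=1$ and $p=\infty$. No other choice of subspace removes these defects. The Dunford--Pettis property excludes infinite dimensional complemented Hilbertian subspaces of $L^1$ and $L^\infty$ (cf. \cite{Gr}), and a regular projection on $L^p$, $p\neq 2$, with Hilbertian range has finite rank (see Proposition \ref{commutative}). Here and below, \emph{Hilbertian} means isomorphic to a Hilbert space.

The noncommutative Khintchine inequalities of Lust-Piquard and Pisier \cite{LPP}, Junge \cite{Ju}, and Haagerup and Musat \cite{HM} provide many Hilbertian subspaces of noncommutative $L^1$-spaces. In particular, by \cite{HM}, every subspace of a quotient of $(R\oplus C)^*$ is $\sqrt2$-completely isomorphic to a subspace of the predual of the hyperfinite III$_1$ factor. In this setting one of the two defects disappears. Haagerup and Pisier \cite{HP} proved that the span of a free semicircular sequence, or of the generators of a free group, is Hilbertian and completely complemented even for $p=1$ and $p=\infty$.

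The other defect is harder to remove. Recall that a map between $C^*$-algebras is \emph{decomposable} if it is a linear combination of completely positive maps (cf. \cite{Ha3}, and \cite{Pi, AK} for $L^p$-spaces). The projection onto the span of infinitely many free generators is not decomposable. Indeed, the symbol of a decomposable Fourier multiplier lies in the Fourier--Stieltjes algebra, whose idempotents are the indicators of the sets in the coset ring, by Host's theorem \cite{Ho}. On the other hand, the natural projections of $\B(\ell_2)$ onto $R$ and $C$ are decomposable. This leads to the following question.

\medskip
\noindent\emph{Let $E$ be the range of a decomposable projection on a von Neumann algebra $M$. If $E$ is Hilbertian, must it be completely isomorphic to the direct sum of a row space and a column space?}
\medskip

For $M=\B(H)$ every completely bounded map is decomposable, and the question asks for the Hilbertian completely complemented subspaces of $\B(H)$. To our knowledge, this form of it goes back to Oikhberg. The known results all point to a positive answer. Robertson \cite{Ro} proved that an injective operator space isometric to $\ell_2$ is $R$ or $C$. The range of a completely contractive projection on a $C^*$-algebra is completely isometric to a ternary ring of operators \cite{Yo}, and there are similar descriptions for contractively decomposable projections on $L^p(M)$ (see \cite{Ar, Bof}). Pisier and Shlyakhtenko \cite{PS} obtained the desired conclusion whenever both $E$ and $E^*$ are exact.

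We show that the answer is negative. More precisely, let $(N,\tau)$ be a tracial von Neumann algebra containing the free group factor $L(\mathbb F_2)$. We construct normal completely positive maps $\Phi_+,\Phi_-$ on $N$, bounded on every $L^p(N)$, such that $P=\Phi_+-\Phi_-$ has infinite rank and
\begin{equation}\label{main}
P^2=P,\qquad \|P(x)\|_\infty\leq K\|x\|_1,\quad x\in N,
\end{equation}
for some constant $K$. All $L^p$-norms, $1\leq p\leq\infty$, are therefore equivalent on $E=P(N)$. Given $d\in\mathbb N$, we can arrange that $E$ contains all polynomials of degree at most $d$ in a free semicircular sequence (Theorem \ref{thmP}). The space $E$ contains no copy of $R$ or $C$, and for $d\geq2$ it lies outside the class of subspaces of quotients of $R\oplus C$ studied in \cite{Ju, HM} (Corollary \ref{corE}).

We do not settle the case $M=\B(H)$. Our space $E$ is not completely complemented in $\B(H)$ (Remark \ref{notinj}), and we prove in Section 4 that the generators of the CAR algebra cannot take the place of the semicircular sequence.

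The proof has two parts. In Section 2 we build a subalgebra $M$ of $L(\mathbb F_\infty)$ with an orthonormal basis indexed by words with nested brackets. A letter lying inside $h$ pairs of brackets is given the weight $2^{-h}$. Although words of bounded weight can be arbitrarily long, a Haagerup-type inequality holds with respect to the weight. This gives a completely positive semigroup $(T_t)$ which maps $L^1(M)$ into $M$ and is self-similar, in the sense that
\[
T_tV=e^{-2t}\,VT_{t/2},
\]
where $V$ is the operation of enclosing a word in brackets. In Section 3 we show that self-similarity forces the ideal generated by the semigroup, in the algebra of regular maps, to contain an idempotent of infinite rank.

Several ingredients have known sources. The estimate in Section 2 follows the scheme of Haagerup's inequality for free groups \cite{Ha1}, and for words without brackets it reduces to the ultracontractivity of the free Ornstein--Uhlenbeck semigroup, due to Biane \cite{Bi} and Bo\.zejko \cite{Bo}. A pair of brackets is a centered version of the compound free Poisson construction of Nica and Speicher \cite{NS}. The multiplication rule for words is of the same kind as those in \cite{GJS, JSW}. Lemma \ref{idem} was suggested by the telescoping argument used in ring theory to construct projective modules with a given trace ideal (cf. \cite{Wh}). For recent work on complemented subspaces of the commutative space $L^1$, see \cite{Ac}.

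We end the introduction with some notation. Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and put $\|x\|_p=\tau(|x|^p)^{1/p}$. Let $\cS(M)$ be the set of normal completely positive maps $\Phi:M\to M$ with $\Phi(1)\leq1$ and $\tau\circ\Phi\leq\tau$. Such maps are contractions on $L^p(M)$ for $1\leq p\leq\infty$. The set $\cS(M)$ is closed under composition, countable convex combinations, and taking adjoints in $L^2(M)$. We call a map $u:M\to M$ \emph{regular} if
\[
u=\lambda_+\Phi_+-\lambda_-\Phi_-\qquad\text{for some }\lambda_\pm\geq0,\ \Phi_\pm\in\cS(M),
\]
and we let $|u|$ be the infimum of $\lambda_++\lambda_-$ over all such decompositions. By the properties just listed, the regular maps form a unital real Banach algebra $\cR(M)$ which is closed under adjoints, and $\|u\|_{L^p\to L^p}\leq|u|$ for all $p$. Consequently,
\[
\cI(M):=\{u\in\cR(M):\ \text{there is $K$ with } \|u(x)\|_\infty\leq K\|x\|_1\text{ for all }x\in M\}
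\]
is a two-sided ideal of $\cR(M)$.

\section{A Haagerup-type inequality for words with brackets}

Our aim in this section is the following result.

\begin{theorem}\label{thmM}
There exist a von Neumann subalgebra $M$ of $L(\mathbb F_\infty)$, a semigroup $(T_t)_{t>0}$ in $\cS(M)$, and maps $V_0,V_1,U_0,U_1\in\cR(M)$, such that for all $t>0$ and $c,c'\in\{0,1\}$:
\begin{enumerate}
\item[(i)] $U_cV_{c'}=\delta_{cc'}\,\mathrm{Id}$.
\item[(ii)] $T_tV_c=e^{-2t}V_cT_{t/2}$ and $U_cT_t=e^{-2t}T_{t/2}U_c$.
\item[(iii)] $T_t\in\cI(M)$.
\end{enumerate}
Moreover, $M$ contains a standard free semicircular sequence $(s_i)_{i\geq1}$ with the following property.
\begin{enumerate}
\item[(iv)] If $Q$ is the trace preserving conditional expectation onto the von Neumann algebra generated by $(s_i)_{i\geq1}$, then $QV_c=U_cQ=0$ and $QT_t=T_tQ$. The space $\cP_d$ of polynomials of degree at most $d$ in $(s_i)_{i\geq1}$ is spanned by eigenvectors of $T_1$ with eigenvalues $e^{-k}$, $0\leq k\leq d$.
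\end{enumerate}
\end{theorem}

\noindent I. The algebra $M$
\medskip

Consider the alphabet consisting of the \emph{neutral letters} $i=1,2,\ldots$, the opening brackets $[_0,\ [_1$, and the closing brackets $]_0,\ ]_1$. The subscript of a bracket is its \emph{color}. A \emph{path} is a finite, possibly empty, string of letters with the following property: read from left to right, each closing bracket is matched with the most recent unmatched opening bracket, which must exist and have the same color. The \emph{stack} of a path $p$ is the sequence of colors of its unmatched opening brackets. The \emph{height} $h(p)$ is the length of the stack, and $n(p)$ is the number of matched pairs in $p$. A \emph{word} is a path of height $0$. We denote the set of words by $\cW$.

Every initial segment of a path is a path. The \emph{depth} of a letter in a path is the smaller of the heights of the two initial segments ending just before and just after this letter. The \emph{weight} of a path $p$ is
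\[
L(p):=\sum 2^{-\mathrm{depth}},
\]
where the sum runs over the letters of $p$. Two matched brackets have the same depth, and
\begin{equation}\label{weight}
L\big([_c\,w\,]_c\big)=2+\tfrac12L(w),\qquad w\in\cW.
\end{equation}

For a string $p$, let $p^*$ be obtained by reversing $p$ and interchanging $[_c$ and $]_c$. If $w$ is a word, so is $w^*$, and corresponding letters of $w$ and $w^*$ have equal depths. It follows that cutting a word at any position writes it as $w=pq^*$, where $p$ and $q$ are paths with the same stack. Conversely, $pq^*$ is a word for any two such paths, and
\begin{equation}\label{cut}
L(pq^*)=L(p)+L(q),\qquad n(pq^*)=n(p)+n(q)+h(p).
\end{equation}

We realize words as operators on a full Fock space. Let $\cH$ be the Hilbert space with orthonormal basis
\[
e_{h,i},\quad f_{h,c,k},\quad \bar f_{h,c,k}\qquad(h\geq0,\ i\geq1,\ c\in\{0,1\},\ 1\leq k\leq8).
\]
Let $\xi\mapsto\bar\xi$ be the conjugation of $\cH$ which fixes $e_{h,i}$ and interchanges $f_{h,c,k}$ and $\bar f_{h,c,k}$. Let $\Gamma$ be the von Neumann algebra generated by the operators $\ell(\xi)+\ell(\bar\xi)^*$, $\xi\in\cH$, where $\ell(\xi)$ is the left creation operator on the full Fock space over $\cH$. We use the following standard facts (see \cite{VDN, BKS}).

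\smallskip
(a) The algebra $\Gamma$ is isomorphic to $L(\mathbb F_\infty)$, and the vacuum vector $\Omega$ defines its trace $\tau$.

(b) For $\xi_1,\ldots,\xi_m\in\cH$ there is a unique $W(\xi_1,\ldots,\xi_m)\in\Gamma$ mapping $\Omega$ to $\xi_1\otimes\cdots\otimes\xi_m$. Its adjoint is $W(\bar\xi_m,\ldots,\bar\xi_1)$. If all $\xi_j$ and $\eta_j$ are basis vectors, then
\begin{equation}\label{wick}
W(\xi_1,\ldots,\xi_m)\,W(\eta_1,\ldots,\eta_n)=\sum_l W(\xi_1,\ldots,\xi_{m-l},\eta_{l+1},\ldots,\eta_n),
\end{equation}
where the sum is over those $0\leq l\leq\min\{m,n\}$ for which $\bar\xi_{m+1-j}=\eta_j$, $1\leq j\leq l$.

(c) If $D$ is a contraction on $\cH$ commuting with the conjugation, then there is a normal, unital, trace preserving, completely positive map $\Gamma(D)$ on $\Gamma$ which sends $W(\xi_1,\ldots,\xi_m)$ to $W(D\xi_1,\ldots,D\xi_m)$.
\smallskip

A \emph{labeling} $\lambda$ of a word $w$ assigns a number in $\{1,\ldots,8\}$ to each matched pair of brackets. Given $\lambda$, replace a neutral letter $i$ of depth $h$ by $e_{h,i}$. Replace the opening and the closing bracket of a pair of depth $h$, color $c$ and label $k$ by $f_{h,c,k}$ and $\bar f_{h,c,k}$, respectively. Let $W(w,\lambda)$ be the operator given by (b) for the resulting string of basis vectors, and set
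\[
x_w:=8^{-n(w)/2}\sum_\lambda W(w,\lambda).
\]
The string of basis vectors determines $w$ and $\lambda$, and $w$ has $8^{n(w)}$ labelings. Hence $(x_w)_{w\in\cW}$ is orthonormal in $L^2(\Gamma)$. Also, $x_\emptyset=1$ and $x_w^*=x_{w^*}$.

\begin{lemma}\label{product}
For all $u,v\in\cW$,
\begin{equation}\label{prod}
x_ux_v=\sum 8^{-h(q)/2}\,x_{pr^*},
\end{equation}
where the sum is over all triples $(p,q,r)$ of paths with the same stack such that $u=pq^*$ and $v=qr^*$.
\end{lemma}

\begin{proof}
Expand $W(u,\lambda)W(v,\mu)$ by (\ref{wick}). Let $q$ be the initial segment of $v$ of length $l$. The term of index $l$ can occur only if $u$ ends with $q^*$. In that case $u=pq^*$ and $v=qr^*$, where $p,q,r$ have the same stack, of length $h$, say. Corresponding letters of the final segment $q^*$ of $u$ and the initial segment $q$ of $v$ have equal depths. So the term occurs if and only if $\lambda$ and $\mu$ agree on corresponding brackets of these two segments.

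Such a pair $(\lambda,\mu)$ consists of labels for the pairs inside $p$, inside $q$ and inside $r$, and of $h$ further labels, which are shared by the unmatched brackets of $p$, $q$ and $r$. Equivalently, it consists of a labeling $\nu$ of $pr^*$ and of labels for the $n(q)$ pairs inside $q$. The term it produces is $W(pr^*,\nu)$. Summing over $(\lambda,\mu)$, we obtain $x_{pr^*}$ with the coefficient
\[
8^{-(n(u)+n(v))/2}\cdot8^{n(q)}\cdot8^{n(pr^*)/2},
\]
which equals $8^{-h/2}$ by (\ref{cut}).
\end{proof}

Thus $M_0:=\mathrm{Span}\{x_w:w\in\cW\}$ is a unital $*$-algebra. We let $M$ be its weak closure in $\Gamma$. Then $(x_w)_{w\in\cW}$ is an orthonormal basis of $L^2(M)$.

\medskip
\noindent II. The norm estimate
\medskip

A word of bounded weight may be cut at arbitrarily many positions. However, most of these cuts have large height, and the coefficient in (\ref{prod}) compensates for their number.

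\begin{prop}\label{haagerup}
Let $\rho\geq0$, and let $a\in\mathrm{Span}\{x_w:L(w)\leq\rho\}$. Then
\[
\|a\|_\infty\leq(1+\rho)^{3/2}\|a\|_2.
\]
\end{prop}

\begin{proof}
We first note that for every word $w$,
\begin{equation}\label{count}
\sum_q2^{-h(q)}\leq1+\rho,
\end{equation}
where the sum is over the initial segments $q$ of $w$ with $L(q)\leq\rho$. Indeed, the empty segment contributes $1$. For a nonempty segment $q$, the depth of its last letter is at most $h(q)$. Hence the nonempty segments contribute at most the weight of the longest of them, which is at most $\rho$.

Let $y,z\in M_0$, and denote by $a(w)$, $y(w)$, $z(w)$ the coefficients of $a,y,z$ in the basis $(x_w)$. Since $\tau(x_wx_{w'})=\delta_{w^*,w'}$, Lemma \ref{product} gives
\[
\tau(ayz)=\sum_{(p,q,r)}8^{-h(q)/2}\,a(pq^*)\,y(qr^*)\,z(rp^*),
\]
where the sum is over all triples of paths with the same stack. By (\ref{cut}), only triples with $L(p)\leq\rho$ and $L(q)\leq\rho$ contribute. For $h\geq0$, define finitely supported matrices
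\[
A_h(p,q)=a(pq^*),\qquad Y_h(q,r)=y(qr^*),\qquad Z_h(r,p)=z(rp^*).
\]
Here $p$ and $q$ run over the paths of height $h$ and weight at most $\rho$, while $r$ runs over all paths of height $h$. An entry is $0$ if its two indices have different stacks. Then
\begin{align}
|\tau(ayz)|&\leq\sum_{h\geq0}2^{-3h/2}\,|\mathrm{Tr}(A_hY_hZ_h)|\nonumber\\
&\leq\sum_{h\geq0}\big(2^{-h/2}\|A_h\|_{HS}\big)\big(2^{-h/2}\|Y_h\|_{HS}\big)\big(2^{-h/2}\|Z_h\|_{HS}\big).\label{three}
\end{align}
A pair $(q,r)$ of paths with the same stack is the same thing as a word $w=qr^*$ together with an initial segment $q$. Therefore, by (\ref{count}),
\[
\sum_{h\geq0}2^{-h}\|Y_h\|_{HS}^2\leq(1+\rho)\sum_w|y(w)|^2=(1+\rho)\|y\|_2^2.
\]
The same estimate holds for $A_h$ and $a$. It also holds for $Z_h$ and $z$, since $p$ is an initial segment of $(rp^*)^*$. The sum of the termwise product of three nonnegative sequences is at most the product of their $\ell_2$-norms. So (\ref{three}) yields
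\[
|\tau(ayz)|\leq(1+\rho)^{3/2}\|a\|_2\|y\|_2\|z\|_2.
\]
Since $M_0$ is dense in $L^2(M)$, the conclusion follows.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thmM}.}
Let $D_t$ be the contraction of $\cH$ which multiplies each basis vector with first index $h$ by $\exp(-t2^{-h})$. Then $\Gamma(D_t)x_w=e^{-tL(w)}x_w$. By normality, $\Gamma(D_t)$ leaves $M$ invariant, and we let $T_t$ be its restriction to $M$. This is a semigroup in $\cS(M)$, and each $T_t$ is self-adjoint on $L^2(M)$.

Let $D$ be the isometry of $\cH$ which raises the first index of each basis vector by $1$. Put $y_{c,k}=W(f_{0,c,k})$, so that $\|y_{c,k}\|_\infty\leq2$, and define
\[
\Theta_c(x):=\frac1{\sqrt8}\sum_{k=1}^8y_{c,k}\,\Gamma(D)(x)\,y_{c,k}^*,\qquad V_c(x):=\Theta_c(x)-\sqrt8\,\tau(x)1,\qquad x\in M.
\]
The map $\Theta_c$ is normal and completely positive. No basis vector with first index $0$ occurs in $\Gamma(D)(x_w)$. So in the expansion of $\Theta_c(x_w)$ by (\ref{wick}) there is no cancellation unless $w=\emptyset$, in which case $y_{c,k}y_{c,k}^*=W(f_{0,c,k},\bar f_{0,c,k})+1$. It follows that
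\begin{equation}\label{Vc}
V_c(x_w)=x_{[_cw]_c},\qquad w\in\cW.
\end{equation}
By normality, $\Theta_c$ maps $M$ into $M$ and $\tau\circ\Theta_c=\sqrt8\,\tau$. Since $\Theta_c(1)\leq4\sqrt8$, we conclude that $V_c\in\cR(M)$.

Let $U_c\in\cR(M)$ be the adjoint of $V_c$. By (\ref{Vc}), $V_0$ and $V_1$ are isometries of $L^2(M)$ with orthogonal ranges, which is (i). The first identity in (ii) follows from (\ref{weight}) and (\ref{Vc}), and the second is its adjoint.

To prove (iii), let $x\in M_0$, and let $x^{(m)}$ be the part of $x$ supported on the words with $m\leq L(w)<m+1$. By Proposition \ref{haagerup},
\[
\|T_tx\|_\infty\leq\sum_{m\geq0}(m+2)^{3/2}e^{-tm}\|x^{(m)}\|_2\leq K_t\|x\|_2,
\]
where $K_t^2=\sum_{m\geq0}(m+2)^3e^{-2tm}$. By density this inequality holds for all $x\in M$. As $T_t$ is self-adjoint, we also get $\|T_tx\|_2\leq K_t\|x\|_1$. Hence $\|T_tx\|_\infty\leq K_{t/2}^2\|x\|_1$.

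Finally, let $s_i:=W(e_{0,i})$, which is $x_w$ for the one-letter word $w=i$. This is a standard free semicircular sequence. By (\ref{wick}) and induction on $d$, the space $\cP_d$ is spanned by the $x_w$, where $w$ has no brackets and has at most $d$ letters. For such a word, $L(w)$ is the number of its letters. In particular, $Q$ is the orthogonal projection onto the closed span of the words without brackets, and (iv) follows from (\ref{Vc}). \qed

\section{A regular projection with Hilbertian range}

We keep the notation of Theorem \ref{thmM}, and write $1$ for the unit of $\cR(M)$.

\begin{theorem}\label{thmP}
For every $d\in\mathbb N$ there exist a regular map $P:M\to M$ and a constant $K$ such that $P^2=P$, $P(x)=x$ for all $x\in\cP_d$, and
\[
\|P(x)\|_\infty\leq K\|x\|_1,\qquad x\in M.
\]
\end{theorem}

The projection comes from the following algebraic observation.

\begin{lemma}\label{idem}
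Let $\cR$ be a unital Banach algebra, and let $A,G,J\in\cR$ satisfy
\[
GJ=J,\qquad AJ=G.
\]
Then the two-sided ideal generated by $J$ contains an idempotent $P_0$ such that $P_0JZ=JZ$ for every $Z\in\cR$ with $GZ=0$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so that $1-\varepsilon A$ is invertible, and set
\[
X:=1-\varepsilon^{-1}J,\qquad Y:=(1-\varepsilon A)^{-1}(1-\varepsilon A-G)=1-(1-\varepsilon A)^{-1}AJ.
\]
The two hypotheses give
\begin{equation}\label{key}
(1-\varepsilon A-G)J=-\varepsilon G.
\end{equation}
Hence $(1-\varepsilon A-G)X=1-\varepsilon A$, that is, $YX=1$. It follows that $P_0:=1-XY$ is an idempotent. Both $X$ and $Y$ are equal to $1$ modulo the ideal generated by $J$, so $P_0$ lies in this ideal. If $GZ=0$, then $YJZ=0$ by (\ref{key}), and so $P_0JZ=JZ$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thmP}.}
Choose $\theta>0$ with $\theta|V_1|<1$, and set
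\[
B:=\sum_{m\geq0}\theta^mV_1^mV_0\in\cR(M).
\]
Then $B=V_0+\theta V_1B$. By Theorem \ref{thmM} (i),
\begin{equation}\label{B}
U_0B=1,\qquad U_1B=\theta B.
\end{equation}
Define elements of $\cR(M)$ by
\[
J:=T_2B,\qquad G:=\theta^{-1}e^{8}\,U_1T_2,\qquad A:=\theta^{-1}e^{12}\,U_1T_1U_0.
\]
By Theorem \ref{thmM} (ii) and (\ref{B}),
\begin{equation}\label{UJ}
U_0J=e^{-4}T_1U_0B=e^{-4}T_1,
\end{equation}
and therefore $AJ=G$. In the same way,
\[
GJ=\theta^{-1}e^8\,U_1T_4B=\theta^{-1}T_2U_1B=J.
\]
Moreover, $J\in\cI(M)$ by (iii), and $GQ=\theta^{-1}e^8\,U_1QT_2=0$ by (iv). Lemma \ref{idem} now provides an idempotent $P_0\in\cI(M)$ with
\begin{equation}\label{P0}
P_0JQ=JQ.
\end{equation}

It remains to move the range of $P_0$ so that it contains $\cP_d$. Choose a real polynomial $\varphi$ with $\varphi(e^{-k})=e^{k+4}$ for $0\leq k\leq d$, and put
\[
j:=JQ\,\varphi(T_1)=J\varphi(T_1)Q,\qquad r:=QU_0.
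\]
By (\ref{UJ}) we have $rj=e^{-4}T_1\varphi(T_1)Q$, which is the identity on $\cP_d$. By (\ref{P0}), $P_0j=j$. By (iv), $jV_0=0$ and $U_0r=0$. Now set
\[
u:=r+V_0(1-jr),\qquad v:=j+U_0.
\]
Then
\[
vu=jr+jV_0(1-jr)+U_0r+U_0V_0(1-jr)=1.
\]
Hence $P:=uP_0v$ is an idempotent, and it belongs to the ideal $\cI(M)$. Let $x\in\cP_d$. Since $U_0x=U_0Qx=0$, we have $vx=jx$, and so
\[
Px=uP_0jx=ujx=rjx+V_0(jx-jrjx)=x.
\]
This proves the theorem. \qed

\begin{cor}\label{corE}
Let $(N,\tau)$ be a von Neumann algebra with a faithful normal tracial state, containing $L(\mathbb F_2)$ as a unital von Neumann subalgebra. Then there is a regular projection $P$ on $N$ satisfying (\ref{main}), whose range $E$ has the following properties.
\begin{enumerate}
\item[(1)] $E$ is infinite dimensional, and all $L^p$-norms, $1\leq p\leq\infty$, are equivalent on $E$. For every $p$, the map $P$ extends to a projection of $L^p(N)$ onto $E$ which is a difference of two bounded completely positive maps.
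\item[(2)] No subspace of $E$ is completely isomorphic to $R$ or to $C$. In particular, $E$ is not completely isomorphic to the direct sum of a row space and a column space.
\item[(3)] $E$ is not completely isomorphic to a subspace of a quotient of $R\oplus C$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $M\subset L(\mathbb F_\infty)\subset L(\mathbb F_2)\subset N$, and these inclusions preserve the traces. Take the projection of Theorem \ref{thmP} with $d=2$, and precede it by the trace preserving conditional expectation of $N$ onto $M$. The resulting map $P$ is regular and satisfies (\ref{main}). For $x\in E$ we get
\[
\|x\|_1\leq\|x\|_p\leq\|x\|_\infty\leq K\|x\|_1.
\]
So $E$ is closed in every $L^p(N)$, and since it contains $(s_i)_{i\geq1}$, statement (1) follows.

To prove (2), suppose that $w:C\to E$ is completely bounded and bounded below, and put $z_k=w(e_{k1})$. Then $\|z_k\|_2\geq\delta$ for some $\delta>0$, and for every $n$,
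\[
n\delta^2\leq\tau\Big(\sum_{k=1}^nz_kz_k^*\Big)\leq\Big\|\sum_{k=1}^nz_kz_k^*\Big\|\leq\|w\|_{cb}^2\Big\|\sum_{k=1}^ne_{k1}e_{k1}^*\Big\|=\|w\|_{cb}^2.
\]
This is impossible. For $R$ one uses $z_k^*z_k$ instead.

To prove (3), let $F$ be a subspace of a quotient of $R\oplus C$. Since $R\oplus C$ is Hilbertian, a bounded map $w:\ell_2^m\to F$ lifts to a map into $R\oplus C$ of comparable norm. Hence, for all matrices $a_1,\ldots,a_m$,
\begin{equation}\label{QS}
\Big\|\sum_ka_k\otimes w(e_k)\Big\|\leq K'\|w\|\max\Big\{\Big\|\sum_ka_k^*a_k\Big\|^{1/2},\Big\|\sum_ka_ka_k^*\Big\|^{1/2}\Big\},
\end{equation}
with a constant $K'$ independent of $w$ and $m$. This property is invariant under complete isomorphisms, so it suffices to show that it fails for $E$. The elements $s_is_{n+j}$, $1\leq i,j\leq n$, are orthonormal and lie in $E$, so they define a map $w:\ell_2^{n^2}\to E$ with $\|w\|\leq K$. With the matrix units $e_{ij}$ as coefficients, the right hand side of (\ref{QS}) is at most $KK'\sqrt n$. On the other hand, consider the unit vectors
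\[
\xi=n^{-1/2}\sum_je_j\otimes s_{n+j},\qquad\eta=n^{-1/2}\sum_ie_i\otimes s_i
\]
in $\ell_2^n\otimes L^2(N)$. Then
\[
\Big\langle\Big(\sum_{i,j}e_{ij}\otimes s_is_{n+j}\Big)\xi,\eta\Big\rangle=\frac1n\sum_{i,j}\tau(s_i^2s_{n+j}^2)=n.
\]
So (\ref{QS}) fails for large $n$.
\end{proof}

\begin{rem}\rm
Since $P$ is decomposable, $P\otimes\mathrm{Id}$ is bounded on $N\otimes_{\max}\A$ for every $C^*$-algebra $\A$, with a bound independent of $\A$. For a map that is only completely bounded, the corresponding statement holds in general only for the minimal tensor product.
\end{rem}

\begin{rem}\label{notinj}\rm
The space $E$ is not completely complemented in $\B(H)$. Indeed, by \cite{HP} the closed span of $(s_i)_{i\geq1}$ is completely complemented in $N$, hence in $E$, and it is completely isomorphic to $R\cap C$. It is well known that $R\cap C$ is not completely complemented in $\B(H)$. What Corollary \ref{corE} shows for $\B(H)$ is that a positive answer there cannot rest on the decomposability of the projection alone.
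\end{rem}

\section{The commutative case and the case of the CAR algebra}

We now show that the two classical sources of Khintchine inequalities behave differently. The first result is presumably known, and we include a proof for completeness.

\begin{prop}\label{commutative}
Let $1\leq p\leq\infty$, $p\neq2$, and let $P$ be a projection on $L^p$ of a probability space which is a linear combination of positive operators. If the range $E$ of $P$ is Hilbertian, then it is finite dimensional.
\end{prop}

\begin{proof}
For $p=1$ and $p=\infty$, the map $P$ is weakly compact, so $P=P^2$ is compact by the Dunford--Pettis property. In the remaining cases we may assume, by duality, that $2<p<\infty$. Let $p'$ be the conjugate exponent. By the Kadec--Pe\l czy\'nski theorem \cite{KP}, for $1<q<\infty$ a closed subspace of $L^q$ on which the $L^q$-norm and the $L^1$-norm are not equivalent contains $\ell_q$. So the $L^1$-norm is equivalent to the given norm on each of the Hilbertian spaces $E\subset L^p$ and $P^*(L^{p'})\subset L^{p'}$.

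Let $f_1,\ldots,f_m$ lie in the unit ball of $E$, and let $g_1,\ldots,g_m\in L^{p'}$. Since $P^*$ is dominated by a positive operator,
\[
\Big|\sum_k\langle f_k,g_k\rangle\Big|\leq\sum_k\|P^*g_k\|_{p'}\leq K_1\Big\|\sum_k|P^*g_k|\Big\|_1\leq K_2\Big\|\sum_k|g_k|\Big\|_{p'},
\]
with constants independent of $m$. By duality, $\|\max_k|f_k|\,\|_p\leq K_2$. Now let $e_1,\ldots,e_n\in E$ be orthonormal in $L^2$. The function $(\sum_i|e_i|^2)^{1/2}$ is the supremum of countably many functions $|f|$ with $f\in E$ and $\|f\|_2=1$. Its $L^p$-norm is therefore bounded independently of $n$, while its $L^2$-norm is $\sqrt n$. Hence $n$ is bounded.
\end{proof}

Let $(c_i)_{i\geq1}$ be anticommuting self-adjoint unitaries on a Hilbert space $H$. They generate the CAR algebra $\A$, and their closed span is Hilbertian in the operator norm, just as for a semicircular sequence.

\begin{prop}\label{CAR}
There is no completely bounded map $u:\A\to\B(H)$ which factors boundedly through a Hilbert space and satisfies $u(c_i)=c_i$ for all $i$. Consequently, the span of $(c_i)_{i\geq1}$ does not embed completely isomorphically into any Hilbertian completely complemented subspace of an injective von Neumann algebra.
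\end{prop}

\begin{proof}
Suppose that $u$ exists. By the noncommutative little Grothendieck inequality \cite{Ha2}, there are states $f,g$ on $\A$ and a constant $K$ such that
\begin{equation}\label{little}
\|u(x)\|^2\leq K^2\big(f(x^*x)+g(xx^*)\big),\qquad x\in\A.
\end{equation}
Let $\tau$ be the trace of $\A$, and let $\A_n$ be the algebra generated by $c_1,\ldots,c_n$. The ordered products $c_S$, $S\subset\{1,\ldots,n\}$, form an orthonormal basis of $\A_n$. Let $E_n:\B(H)\to\A_n$ be a conditional expectation. The signed permutations of $c_1,\ldots,c_n$ define a finite group of automorphisms $\gamma$ of $\A_n$, and we let $u_n:\A_n\to\A_n$ be the average of $\gamma^{-1}E_nu\gamma$ over this group. As $u_n$ commutes with every $\gamma$, there are scalars $m_n(k)$ with
\[
u_n(c_S)=m_n(|S|)\,c_S,\qquad m_n(1)=1.
\]
The average of $\gamma(y)$ equals $\tau(y)1$ for every $y\in\A_n$. So (\ref{little}) gives $\|u_n(x)\|\leq\sqrt2K\|x\|_2$.

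Fix $k\geq2$. For $n\geq k$, put $l=\lfloor(n-k+2)/2\rfloor$ and
\[
x=c_1\cdots c_{k-2}\sum_{j=1}^lc_{k-3+2j}\,c_{k-2+2j}.
\]
Up to the factor $\sqrt{-1}$, the $l$ summands are independent commuting symmetries. Hence $\|x\|=l$ and $\|x\|_2=\sqrt l$. Since $u_n(x)=m_n(k)x$, we conclude that
\begin{equation}\label{vanish}
\lim_{n\to\infty}m_n(k)=0,\qquad k\geq2.
\end{equation}

The elements $c_i\otimes c_i$, $1\leq i\leq n$, are independent commuting symmetries. They generate a copy of $C(\{-1,1\}^n)$, in which $c_S\otimes c_S$ is the Walsh function $\varepsilon_S$. The map $u_n\otimes\mathrm{Id}$ multiplies $\varepsilon_S$ by $m_n(|S|)$. Evaluating at $(1,\ldots,1)$, we obtain a measure $\mu_n$ on $\{-1,1\}^n$ with
\[
\|\mu_n\|\leq\|u\|_{cb},\qquad\int\varepsilon_S\,d\mu_n=m_n(|S|).
\]
Let $\nu_n$ be the image of $\mu_n$ under the map $\varepsilon\mapsto\frac1n\sum_i\varepsilon_i\in[-1,1]$. Expanding the $k$-th power of this mean shows that $\int t^k\,d\nu_n=m_n(k)+O(1/n)$ for each fixed $k$. By (\ref{vanish}), a weak$^*$ cluster point $\nu$ of $(\nu_n)$ satisfies $\int t\,d\nu=1$ and $\int t^k\,d\nu=0$ for all $k\geq2$. This is impossible, since by the Stone--Weierstrass theorem the function $t$ lies in the closed span of $\{t^k:k\geq2\}$ in $C[-1,1]$.

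For the last assertion, suppose that $w$ embeds the span of $(c_i)_{i\geq1}$ completely isomorphically into such a space $E$. By injectivity, $w$ extends to a completely bounded map $\A\to E$, and $w^{-1}$ extends to a completely bounded map $E\to\B(H)$. Their composition is a map $u$ of the kind just excluded.
\end{proof}

We do not know whether the hyperfinite II$_1$ factor admits a regular projection of infinite rank satisfying (\ref{main}). By the proof of Corollary \ref{corE} (2), such a projection would answer the question of the Introduction in the negative for $\B(H)$ as well.

\end{document}
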